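# Weighted Fano fourfold hypersurfaces of K3 type: classification, rationality and Kuznetsov components

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify quasi-smooth weighted Fano fourfold hypersurfaces of K3 type with no hypothesis on the singular locus. They are the cubic fourfolds, the suspensions of Reid's 95 families of K3 surfaces, and 28 exceptional families. Exactly 573 families have singular locus of dimension at most one, which corrects the count 244 of Bertini, Denisi, Fatighenti and Grossi. We prove that every such fourfold is rational, except possibly for cubics and for sextics in $\mathbb P(1,2,2,2,2,3)$. We also identify the Kuznetsov component of every non-cubic one. Combined with recent work of Guéré and Singh, this shows that the very general sextic is irrational, and that Kuznetsov's rationality criterion holds in every family other than the cubic.

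## 1. Introduction

We work over $\mathbb C$. An *FK3 fourfold* is a quasi-smooth, well-formed hypersurface $X=\{f=0\}\subset\mathbb P(a_0,\dots,a_5)$ of degree $d$, not a linear cone, such that
$$a_0+\dots+a_5=2d. \tag{1}$$
Thus all $a_i<d$, and the origin is the only critical point of $f$. A *family* is an unordered system of weights.

This is the class treated in [BDFG]. That paper introduces it by the condition $h^{3,1}=1$, but its standing assumptions and proofs use (1), which is stronger. For example, $X_{12}\subset \mathbb P(1,3,3,4,5,7)$ has $h^{3,1}=1$ and does not satisfy (1).

Let $\mathcal X=[(\{f=0\}\setminus 0)/\mathbb G_m]$. The *Kuznetsov component*
$$\mathcal A_X=\langle\mathcal O,\dots,\mathcal O(d-1)\rangle^\perp\subset D^b(\mathcal X)$$
is a 2-Calabi–Yau category [Ku].

### Previous results

Bertini, Denisi, Fatighenti and Grossi [BDFG] assume $\dim\operatorname{Sing}X\le1$. Their main theorem states that there are then 244 families, and that every member other than a cubic is rational. They single out two families outside their hypothesis:
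$$X_6\subset\mathbb P(1,2,2,2,2,3),\qquad X_{12}\subset\mathbb P(3,3,4,4,4,6).$$
They ask whether the general members are rational, and whether their Kuznetsov components are commutative.

Laza, Pearlstein and Zhang [LPZ] classified the families satisfying an extra divisibility condition. They also related $X_6$ to cubic fourfolds with an Eckardt point.

Kreuzer and Skarke [KS] proved that, up to quadratic terms, there are finitely many weight systems of isolated singularities with a given central charge, and they gave an algorithm to list them. Condition (1) means central charge 6.

The very general cubic fourfold is irrational by Katzarkov, Kontsevich, Pantev and Yu [KKPY]. Singh [Si], using work of Guéré [Gu], determined which cubics containing a plane are rational. A recent preprint [OA] claims that Kuznetsov's conjecture is false for cubic fourfolds in general. We do not use that claim.

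### Results

*Reid's list* consists of the 95 quadruples $b$ for which $\mathbb P(b)$ contains a well-formed quasi-smooth surface of degree $|b|=\sum b_i$; see [Re, IF] and Table 2.

**Theorem A.** *The families of FK3 fourfolds are exactly the following.*

* **(I)** *The weights $(kb_0,kb_1,kb_2,kb_3,s,d-s)$, where $b$ is in Reid's list, $k\geq1$, $d=k|b|$, $1\le s\le d/2$ and $\gcd(k,s)=1$.*
* **(II)** *The cubic fourfolds.*
* **(III)** *The 28 families of Table 1.*

*Exactly 573 families have singular locus of dimension at most one.*

Rows 1 and 2 of Table 1 are the families $X_6$ and $X_{12}$ above. We call a member of row 1 an *exceptional sextic*.

**Theorem B.** *Every FK3 fourfold that is neither a cubic nor an exceptional sextic is rational.*

**Theorem C.** *Let $X$ be an FK3 fourfold.*

1. *In type (I), $\mathcal A_X\simeq D^b(S)^{\oplus k}$ for a projective K3 surface $S$.*
2. *In rows 3–28, $\mathcal A_X\simeq D^b(S)$ for a projective K3 surface $S$.*
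3. *In row 2, $\mathcal A_X\simeq D^b(E_1\times E_2)$ for two elliptic curves $E_1,E_2$.*
4. *In row 1, there is a smooth cubic fourfold $Y$ with an Eckardt point such that $X$ is birational to $Y$ and $\mathcal A_X\simeq\mathcal A_Y$.*

**Theorem D.** *An FK3 fourfold $X$ that is not a cubic is rational if and only if $\mathcal A_X\simeq D^b(S)$ for a smooth projective surface $S$, not necessarily connected. The very general exceptional sextic is irrational, while the Fermat one is rational.*

Together with [KKPY], it follows that exactly two families contain irrational members. Both questions of [BDFG] are answered, positively for $X_{12}$ and negatively for the very general $X_6$. Row 2 shows that "surface" cannot be replaced by "K3 surface" in Theorem D.

Theorems A–C use only published results. Theorem D uses, for the exceptional sextics only, the main theorem of the preprint [Si], which rests on the preprint [Gu].

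**What is new.** The new results are the corrected count, the rationality of all members of rows 2–28, the equivalences in Theorem C(2)–(4), and Theorem D. Type (I) is handled essentially as in [BDFG]. I recall that the total $124=95+1+28$ for central charge 6 is known in the physics literature from computer enumeration, so I claim no priority for the bare list of weights. Section 2 derives it by hand, using the "pointer" idea of [KS].

## 2. Classification

Call a weighted homogeneous polynomial *nondegenerate* if the origin is its only critical point. We often normalize the degree to 1, so that the weights are $q_i=a_i/d\in(0,1)$. For rational numbers, $q\mid q'$ means $q'/q\in\mathbb Z$. A *target* of a weight $q$ is an index $j$ with $q\mid 1-q_j$. We often name an index by its weight.

**Lemma 2.1.** *Let $g$ be nondegenerate. On a coordinate subspace of dimension $\mu$, at least $\mu$ partial derivatives of $g$ are not identically zero. In particular, a weight occurring $\mu$ times has at least $\mu$ targets.*

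*Proof.* The restricted partials cut out the origin, which requires at least $\mu$ equations. If $\partial_jg$ is nonzero on the subspace of the variables of weight $q$, its degree $1-q_j$ is a multiple of $q$. ∎

**Lemma 2.2.** *After a graded change of coordinates, $f$ has one of the following forms, with $g$ nondegenerate in the remaining variables.*

* (a) *$f=xy+g$.*
* (b) *$f=w^2+g$, and all weights of $g$ are less than $1/2$.*
* (c) *$f=g$, and all weights are less than $1/2$.*

*Proof.* Suppose $q_i>1/2$. Then $f$ is linear in $x_i$. By Lemma 2.1 for the $x_i$-axis, $f$ contains a monomial $x_ix_j$. Take the coefficient of $x_i$ as the new coordinate $x_j$. Then $f=x_ix_j+x_jh+g$, with $h$ free of $x_i$ and $g$ free of $x_i,x_j$. Taking $x_i+h$ as a coordinate gives (a).

Suppose all $q_i\le1/2$. On the subspace of the variables of weight $1/2$, the partials with respect to all other variables vanish for degree reasons. Hence $f$ restricts there to a nondegenerate quadratic form. Completing squares gives (a), (b) or (c), according as the number of such variables is at least two, one or zero. ∎

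### 2.1. Form (a)

Write the four integer weights of $g$ as $kb$ with $\gcd(b)=1$. Their sum is $d$, so $g$ has degree $|b|$ for the weights $b$.

Suppose a prime divides $b_0,b_1,b_2$. It does not divide $|b|$, so only $\partial_3g$ can be nonzero on $\{x_3=0\}$. This contradicts Lemma 2.1.

Suppose $c=\gcd(b_0,b_1)$ does not divide $|b|$. Lemma 2.1 on $\{x_2=x_3=0\}$ shows that $c$ divides both $|b|-b_2$ and $|b|-b_3$. So it divides their sum $|b|+b_0+b_1$, a contradiction.

Thus any three $b_i$ are coprime, and the gcd of any two divides $|b|$. Hence $b$ is in Reid's list. Well-formedness of $X$ gives $\gcd(k,s)=1$, so we are in type (I).

Conversely, for the data in (I), the polynomial $xy+g$ is nondegenerate for general $g$. The two properties of $b$ show that any five weights are coprime and that the gcd of any four divides $d$. So all these families occur.

### 2.2. Form (c)

Suppose all weights of $g$ are less than $1/2$. Call a weight $u$ *large* if $u>1/3$. Every target of a large weight $u$ has weight $p=1-2u<1/3$. By Lemma 2.1, we can match the large variables injectively with such partners. Each matched pair has total weight $1-u<2/3$, and each unmatched weight is at most $1/3$. Therefore, in $n$ variables,
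$$\sum q_i\le n/3,\quad\text{with equality only if all } q_i=1/3. \tag{2}$$
In form (c) we have $n=6$ and $\sum q_i=2$, so $X$ is a cubic.

### 2.3. Form (b)

Now $g$ has five weights, with sum $3/2$. By the matching, at most two are large.

Call $1/3-q$ the *defect* of $q$. If $1/4<q<1/3$, a target of $q$ has weight $1-2q$, which is large, or weight $1-3q<1/4$. In the second case,
$$\text{the defects of $q$ and $1-3q$ have sum }2q-\tfrac13>\tfrac16. \tag{3}$$

**Case 0: no large weight.** The defects are nonnegative and have sum $1/6$. By (3), each nonzero defect is at least $1/12$. So the nonzero defects are $(1/6)$ or $(1/12,1/12)$. These give rows 1 and 2.

**Case 1: one large weight.** The weights are $p$, $u=(1-p)/2$ and $r_1,r_2,r_3\le 1/3$, with $p<1/3$. The defects of the $r_i$ have sum $p/2<1/6$. Hence at most one $r_i$ is at most $1/4$.

By (3), an $r_i\in(1/4,1/3)$ can only have $p$ or $u$ as a target. It then equals, respectively,
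$$A=\tfrac{1-p}3\quad(\text{defect }\tfrac p3)\qquad\text{or}\qquad B=\tfrac{1+p}4\quad(\text{defect }\tfrac1{12}-\tfrac p4).$$
By Lemma 2.1, a repeated value needs both targets, so it occurs exactly twice and $A=B$. Thus the $r_i$ in this interval can be labelled by distinct letters from $\{A,B\}$.

Suppose all $r_i>1/4$. Then $p/2$ equals one of
$$0,\qquad \tfrac p3,\qquad \tfrac1{12}-\tfrac p4,\qquad \tfrac1{12}+\tfrac p{12}.$$
Only the last two are possible. They give $p=1/9$ and $p=1/5$, which are rows 3 and 4.

Suppose $r=r_3\le1/4$. The label $A$ does not occur, since $p/3+1/12>p/2$. Two possibilities remain.

* $(r_1,r_2)=(1/3,1/3)$. Here $1/6<r\le1/4$, $p=2/3-2r$ and $u=1/6+r$. Since $r$ has a target, it divides one of $1,\frac23,\frac13,\frac56$. So $r=\frac14,\frac15,\frac29$ or $\frac5{24}$. These are rows 5–8.

* $(r_1,r_2)=(1/3,B)$. Here $r=5/12-3p/4$ and $2/9\le p<1/3$. Since $p$ has a target, it has one of the forms
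$$\tfrac1n\ (\text{target $p$ or $u$}),\quad \tfrac2{3n}\ (\text{target }\tfrac13),\quad \tfrac7{12n-9}\ (\text{target }r),\quad\tfrac3{4n+1}\ (\text{target }B).$$
So $p=\frac14,\frac29,\frac7{27}$ or $\frac3{13}$. The first three are rows 9–11. The last gives $\frac1{78}(18,19,24,26,30)$, where $19/78$ has no target.

**Case 2: two large weights.** The weights are
$$p,\quad p',\quad u=\tfrac{1-p}2,\quad u'=\tfrac{1-p'}2,\quad r=\tfrac{1-p-p'}2,$$
with $p,p'<1/3$ and $1/6<r\le1/3$. Running through the five possible targets of $p$, and those of $p'$, gives
$$p\text{ divides one of }1,\ 1-p',\ 1+p';\qquad p'\text{ divides one of }1,\ 1-p,\ 1+p. \tag{4}$$

*Suppose first that $r\mid1$.* Then $\sigma=p+p'$ is $\frac13$, $\frac12$ or $\frac35$. We may assume $\sigma/2\le p<1/3$. In each case $1-\sigma$ divides $1+\sigma$, so (4) says that $p$ divides $1$ or $1+\sigma$.

* For $\sigma=1/3$ we get $p=\frac14,\frac15,\frac16,\frac4{15},\frac29,\frac4{21}$. These are rows 12–17.
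* For $\sigma=1/2$ we get $p=\frac14,\frac3{10}$. These are rows 18 and 19.
* For $\sigma=3/5$ we get $p=8/25$. Then $p'=7/25$ violates (4).

*Suppose now that $r\nmid1$.* We claim that $u$ or $u'$ is a target of $r$. Otherwise all targets of $r$ lie among $p,p'$; say $p'$ is one. Then $r\mid 1-p'=2r+p$, and $p<2r$ forces $p=r$. So the weight $r$ is repeated and needs a second target, which must be $p=r$. This gives $r\mid1$, a contradiction.

By symmetry we may assume $nr=1-u=(1+p)/2$ for an integer $n$. The bounds on $p$ and $r$ give $n=2$ or $3$.

* If $n=2$, then $p'=(1-3p)/2$ and $1/9<p<1/3$. By (4), $p$ divides $1$ or $(3-3p)/2$. So $p=3/N$, where $9<N<27$ and $N$ is odd or divisible by 3. Now $p'=(N-9)/(2N)$, and (4) says that $N-9$ divides $18$, $12$ or $24$. Hence $N=11,12,13,15,17,18,21$. These are rows 20–26.

* If $n=3$, then $p'=(2-4p)/3$ and $1/4<p<1/3$. Since $p\nmid 1$, (4) gives $p\mid(5-4p)/3$. So $p=5/16$ or $5/19$. These are rows 27 and 28.

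Adjoining the weight $1/2$ and clearing denominators gives the following table.

**Table 1. The exceptional families.**

| Row | $p$ | $d$ | Weights | Arrows |
|---|---|---|---|---|
| 1 | | 6 | 1,2,2,2,2,3 | |
| 2 | | 12 | 3,3,4,4,4,6 | |
| 3 | 1/9 | 18 | 2,5,6,6,8,9 | 5→8→2 |
| 4 | 1/5 | 30 | 6,8,9,10,12,15 | 9→12→6, 8→6 |
| 5 | 1/6 | 12 | 2,3,4,4,5,6 | 5→2 |
| 6 | 4/15 | 30 | 6,8,10,10,11,15 | 11→8→6 |
| 7 | 2/9 | 18 | 4,4,6,6,7,9 | 7→4→6, 4′→6′ |
| 8 | 1/4 | 24 | 5,6,8,8,9,12 | 5→9→6 |
| 9 | 1/4 | 48 | 11,12,15,16,18,24 | 11→15→18→12 |
| 10 | 2/9 | 36 | 8,9,11,12,14,18 | 11→14→8→12 |
| 11 | 7/27 | 54 | 12,14,17,18,20,27 | 17→20→14→12→18 |
| 12 | 1/4 | 24 | 2,6,8,9,11,12 | 11→2, 9→6 |
| 13 | 1/5 | 30 | 4,6,10,12,13,15 | 13→4→10, 12→6 |
| 14 | 1/6 | 12 | 2,2,4,5,5,6 | 5→2, 5′→2′ |
| 15 | 4/15 | 30 | 2,8,10,11,14,15 | 11→8→14→2 |
| 16 | 2/9 | 18 | 2,4,6,7,8,9 | 7→4→6, 8→2 |
| 17 | 4/21 | 42 | 6,8,14,17,18,21 | 17→8→18→6 |
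| 18 | 1/4 | 8 | 2,2,2,3,3,4 | 3→2, 3′→2′ |
| 19 | 3/10 | 20 | 4,5,6,7,8,10 | 7→6→8→4 |
| 20 | 3/11 | 22 | 2,6,7,8,10,11 | 7→8→6→10→2 |
| 21 | 1/4 | 16 | 2,4,5,6,7,8 | 5→6→4, 7→2 |
| 22 | 3/13 | 26 | 4,6,8,10,11,13 | 11→4→6→8→10→6 |
| 23 | 1/5 | 10 | 2,2,3,4,4,5 | 3→4→2, 4′→2′ |
| 24 | 3/17 | 34 | 6,8,10,13,14,17 | 13→8→10→14→6→10 |
| 25 | 1/6 | 24 | 4,6,7,9,10,12 | 7→10→4, 9→6 |
| 26 | 1/7 | 14 | 2,4,4,5,6,7 | 5→4→2, 4′→6→2 |
| 27 | 5/16 | 32 | 7,8,10,11,12,16 | 7→11→10→12→8 |
| 28 | 5/19 | 38 | 8,10,12,13,14,19 | 13→12→14→10→8→14 |

An arrow $a\to c$ records that $a\mid d-c$. A prime marks a second variable of the same weight. Every weight with no outgoing arrow divides $d$.

### 2.4. All 28 rows occur

Each row has exactly four even weights, and their gcd is 2. Four weights share an odd prime only in rows 4 and 9, where their gcd is 3 and divides $d$. No five weights share a factor. So all rows are well-formed.

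By [IF, Theorem 8.1], the general member is quasi-smooth if each nonempty set $I$ of indices satisfies one of the following:

* (α) $d\in\sum_{i\in I}\mathbb Na_i$;
* (β) $d-a_j\in\sum_{i\in I}\mathbb Na_i$ for at least $|I|$ indices $j\notin I$.

Suppose (α) fails. Then every element of $I$ has an outgoing arrow, whose head lies outside $I$. This proves (β), unless two of these arrows have the same head. That is possible only in five rows, for one pair in each.

In rows 22, 24 and 26, the pair already satisfies (α):
$$26=4\cdot4+10,\qquad34=3\cdot6+2\cdot8,\qquad14=2\cdot4+6.$$

In rows 4 and 28 the pair is $\{8,12\}$. We have $30-10=8+12$ and $38-10=2\cdot8+12$. So $10\notin I$, and $10$ qualifies for (β). It is not the head of an arrow from $I$: in row 4 no arrow ends at 10, and in row 28 we have $14\notin I$. Thus it supplies the missing index.

This proves the classification in Theorem A.

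## 3. The families with small singular locus

For a prime $\ell$, let $\Pi_\ell\subset\mathbb P(a)$ be the coordinate stratum of the variables whose weights are divisible by $\ell$. Since $X$ is well-formed and quasi-smooth, $\operatorname{Sing}X=\bigcup_\ell (X\cap\Pi_\ell)$; see [Di]. This locus contains a surface in type (III), and in type (I) when $k>1$.

Consider type (I) with $k=1$. If $\ell$ divides at most two weights, then $\dim\Pi_\ell\le1$.

Suppose $\ell$ divides $n\ge3$ weights. It then divides two of the $b_i$, or both $s$ and $d-s$. In either case $\ell\mid d$. The partials normal to $\Pi_\ell$ vanish on it for degree reasons, so nondegeneracy forces $f|_{\Pi_\ell}\neq0$. Hence $\dim (X\cap\Pi_\ell)=n-2$. Moreover, $n\ge4$ exactly when $\ell$ divides $s$ and two of the $b_i$.

Let $N_b$ be the product of the primes that divide two of the $b_i$. In type (I), we have shown that
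$$\dim\operatorname{Sing}X\le1\iff k=1\text{ and }\gcd(s,N_b)=1.$$

Different pairs $(b,s)$ give different families. Indeed, by (1), any two pairs of variables with weight sum $d$ must overlap, so they have the same weights.

Since $N_b\mid d$, the number of allowed $s$ is
$$\lfloor d/2\rfloor\ \text{ if }N_b=1,\qquad\lceil d/4\rceil\ \text{ if }N_b=2,\qquad \frac{d\,\varphi(N_b)}{2N_b}\ \text{ if }N_b>2.$$

**Table 2. Reid's list, sorted by $N_b$.**

| $N_b$ | Quadruples $b$ | Families |
|---|---|---|
| 1 | (1,1,1,1), (1,1,1,2), (1,1,1,3), (1,1,2,3), (1,1,3,4), (1,1,3,5), (1,2,3,5), (1,3,4,5), (1,2,5,7), (1,3,4,7), (2,3,5,7), (3,4,5,7), (1,3,7,10), (1,5,7,8), (1,3,7,11), (4,5,7,9), (1,5,7,13), (2,5,9,11), (3,5,11,14), (3,5,11,19) | 165 |
| 2 | (1,1,2,2), (1,1,2,4), (1,2,2,3), (1,2,2,5), (1,2,3,4), (1,1,4,6), (1,2,4,5), (1,3,4,4), (2,2,3,5), (1,2,4,7), (2,2,3,7), (2,3,4,5), (1,2,5,8), (1,3,4,8), (1,4,5,6), (2,3,4,7), (1,4,6,7), (2,3,5,8), (2,4,5,9), (2,5,6,7), (3,4,5,8), (1,4,6,11), (2,4,5,11), (2,3,8,11), (3,4,7,10), (2,3,8,13), (2,5,6,13), (1,4,9,14), (4,6,7,11), (3,4,10,13), (5,6,8,11), (2,5,9,16), (4,5,7,16), (3,4,10,17), (4,6,7,17), (5,6,8,19), (4,5,13,22) | 200 |
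| 3 | (1,2,3,3), (1,3,5,6), (3,3,4,5), (1,3,5,9), (2,3,7,9), (3,5,6,7), (5,6,7,9) | 42 |
| 5 | (2,3,5,5) | 6 |
| 6 | (1,2,3,6), (2,3,3,4), (1,2,6,9), (2,3,4,9), (3,4,5,6), (1,3,8,12), (1,6,8,9), (2,3,7,12), (3,4,5,12), (3,6,7,8), (4,5,6,9), (1,6,8,15), (2,6,7,15), (1,5,12,18), (3,4,11,18), (7,8,9,12), (3,5,16,24), (4,5,18,27) | 82 |
| 10 | (1,4,5,10), (2,3,5,10), (1,4,10,15), (5,7,8,20), (7,8,10,25) | 32 |
| 14 | (3,4,7,14), (2,5,14,21) | 15 |
| 30 | (2,3,10,15), (4,5,6,15) | 8 |
| 42 | (1,6,14,21), (3,4,14,21) | 12 |
| 66 | (5,6,22,33) | 10 |

The last column has sum 572. Adding the cubic gives 573 and completes the proof of Theorem A. ∎

The family of lowest degree missing from the table of [BDFG] is $X_{10}\subset\mathbb P(1,1,3,4,5,6)$. Here even the ambient space has a one-dimensional singular locus.

## 4. Rationality

In type (I), $f=xy+g$ with $x$ of weight $s$. The open set $\{x\ne0\}\subset X$ is the toric variety $\mathbb A^4/\mu_s$, so $X$ is rational.

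In type (III), no two weights have sum $d$, so this argument is unavailable. We use a second grading instead. Given integers $e_i$, the *$e$-degree* of a monomial $\prod x_i^{\nu_i}$ is $\sum e_i\nu_i$.

**Lemma 4.1.** *Let $X$ be any member of one of rows 2–28. There are a divisor $m\ge2$ of $d$, a sign $\varepsilon=\pm1$, and integers $0\le e_i<m$ with*
$$e_i\equiv\varepsilon a_i\pmod m,\qquad\sum e_i=m,$$
*such that, after a graded change of coordinates, $f=f_0+f_1$ with $f_0$ of $e$-degree $0$ and $f_1$ of $e$-degree $m$. Except in row 2, we also have*
$$\sum_{e_i=0}a_i>d. \tag{5}$$

*Proof.* Given the congruences, the $e$-degree of a monomial of degree $d$ is a multiple of $m$. It is at most $\beta=d\max_i(e_i/a_i)$. So the decomposition holds whenever $\beta<2m$.

For four rows, take the following data.

| Row | $m$ | $\varepsilon$ | $e$ | $\beta$ | $\sum_{e_i=0}a_i$ |
|---|---|---|---|---|---|
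| 2 | 3 | $+1$ | (0,0,1,1,1,0) | 3 | 12 |
| 8 | 3 | $-1$ | (1,0,1,1,0,0) | 24/5 | 27 |
| 9 | 4 | $-1$ | (1,0,1,0,2,0) | 16/3 | 52 |
| 27 | 4 | $-1$ | (1,0,2,1,0,0) | 32/5 | 36 |

In the other rows take $m=2$ and $\varepsilon=1$. There are exactly two odd weights, so $\sum e_i=2$. Their sum is less than $d$, which gives (5). Except in rows 5, 10 and 19, both odd weights exceed $d/4$, so $\beta<4$.

In rows 5, 10 and 19, one odd variable $x$ has weight $d/4$, and the other has larger weight. The only monomial of degree $d$ and $e$-degree greater than 2 is therefore $x^4$. Since $w^2$ occurs in $f$, a substitution $w\mapsto w+\lambda x^2$ removes it. ∎

Write $y$ for the variables with $e_i=0$, and $z$ for the others. There are at least three $y$-variables and at least two $z$-variables. The polynomial $f_0$ depends only on $y$. Since all $e_i<m$, the polynomial $f_1$ vanishes to order at least two along $z=0$. Nondegeneracy then shows that $f_0$ and $f_1$ are both nonzero.

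**Proof of Theorem B.** It remains to treat rows 2–28. We use the classical observation that a hypersurface whose Newton polytope has lattice width one is rational.

The dense torus of $\mathbb P(a)$ has character lattice $M=\{\nu\in\mathbb Z^6:a\cdot\nu=0\}$. By the congruences in Lemma 4.1, the formula $\psi(\nu)=e\cdot\nu/m$ defines a homomorphism $M\to\mathbb Z$. It takes the value 1 on the quotient of a monomial of $f_1$ by a monomial of $f_0$.

Choose torus coordinates $t_1,\dots,t_5$ such that $t_1,\dots,t_4$ form a basis of $\ker\psi$ and $\psi(t_5)=1$. After division by a monomial of $f_0$, the equation of $X$ becomes
$$P(t_1,\dots,t_4)+t_5\,Q(t_1,\dots,t_4)=0,$$
where $P$ and $Q$ are nonzero Laurent polynomials. As $X$ is irreducible, its function field is $\mathbb C(t_1,\dots,t_4)$. ∎

## 5. Kuznetsov components

### 5.1. Results used

Let a torus $G$ act on a smooth quasi-affine variety $U$. Let $W\neq0$ be a function on $U$ that is semi-invariant for a nontrivial character. We write $\mathrm{MF}_G(U,W)$ for the idempotent-completed derived category of coherent equivariant factorizations. It depends only on the stack $[U/G]$, the line bundle given by the character, and the section $W$.

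We use the following published results.

**(M1)** (Orlov [Or2].) We have $\mathcal A_X\simeq\mathrm{MF}_{\mathbb G_m}(\mathbb A^6,f)$. If $g$ is nondegenerate and its degree is the sum of its weights, then $\mathrm{MF}_{\mathbb G_m}(\mathbb A^n,g)\simeq D^b([(\{g=0\}\setminus0)/\mathbb G_m])$.

**(M2)** (Knörrer periodicity [Is, Sh, Hi].) Adding a term $xy$ in two new variables does not change $\mathrm{MF}$. If $f_0,f_1$ is a regular sequence of semi-invariants for a torus $T$ acting on $U$, then
$$\mathrm{MF}_{T\times\mathbb G_m}(U\times\mathbb A^2,\ v_0f_0+v_1f_1)\simeq D^b([\{f_0=f_1=0\}/T]).$$
Here $v_j$ has the $T$-weight opposite to that of $f_j$, and $\mathbb G_m$ acts only on $v_0,v_1$, with weight one.

**(M3)** (Locality [Or1, FK].) Restriction to an invariant open set containing the critical locus of $W$ is an equivalence.

**(M4)** (Variation of GIT [BFK, HL].) Let $G=T\times\mathbb G_m$ act linearly on a vector space $V$. Suppose the $T$-weights of $V$ have sum zero and $W$ is $T$-invariant. Then the categories $\mathrm{MF}_G(V^{ss}(\theta),W)$ are equivalent for all characters $\theta$ of $T$ lying in interiors of GIT chambers.

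**(M5)** (McKay correspondence [KV, CT].) Let $\mathcal S$ be a smooth two-dimensional Deligne–Mumford stack with projective coarse space, trivial generic stabilizer and trivial canonical bundle. Then the coarse space has Du Val singularities, and its minimal resolution $S$ satisfies $D^b(S)\simeq D^b(\mathcal S)$.

The idea of combining (M3) with (M4) is taken from Favero and Kelly [FK].

### 5.2. Type (I)

By (M1) and (M2), $\mathcal A_X$ is the category of graded factorizations of $g$ for the weights $kb$. Splitting graded modules by degree modulo $k$ gives $k$ copies of the category for the weights $b$. By (M1) and (M5), each copy is the derived category of the minimal resolution of the K3 surface $\{g=0\}\subset\mathbb P(b)$. This proves Theorem C(1).

### 5.3. Rows 2–28

Keep the notation of Lemma 4.1, and put $n_i=(a_i-\varepsilon e_i)/m\in\mathbb Z$. Let $T=\mathbb G_m^2$ act on $\mathbb A^6$ by $x_i\mapsto\lambda^{e_i}\mu^{n_i}x_i$. Then $f_0$ and $f_1$ are semi-invariant, with characters
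$$\chi_0=\mu^{d/m},\qquad\chi_1=\lambda^m\mu^{d/m-\varepsilon}.$$
The map $(\chi_0,\chi_1):T\to\mathbb G_m^2$ is surjective. Also,
$$\{\chi_0=\chi_1\}=\{(\tau^\varepsilon,\tau^m):\tau\in\mathbb G_m\}\cong\mathbb G_m, \tag{6}$$
and this subgroup acts with the original weights $a_i$. An element of $T$ that acts trivially on $\mathbb A^6$ lies in (6), so it is the identity. Thus $T$ acts faithfully.

**Lemma 5.1.**

1. *If $y\ne0$, then $df_0(y)\ne0$.*
2. *If $z\ne0$ and $v_1\ne0$, then $v_0\,df_0+v_1\,df_1\neq0$ at $(y,z)$, for every $v_0\in\mathbb C$.*

*Proof.* Part (1) follows from $df(y,0)=df_0(y)$.

For (2), suppose first that $v_0\ne0$. Then $v_0f_0+v_1f_1$ is a translate of $f$ by an element of $T$, so it is nondegenerate.

It remains to exclude a critical point $x=(y,z)$ of $f_1$ with $z\ne0$. Put $\kappa=\max\{e_i/a_i:x_i\ne0\}>0$. A positive multiple of $(\kappa a_i-e_i)_i$ defines a one-parameter subgroup of $T$. Its weights are nonnegative on the nonzero coordinates of $x$, zero on at least one of them, and positive on all the $y$-variables. So $x$ has a limit $x'=(0,z')$ with $z'\ne0$.

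The critical locus of $f_1$ is closed and $T$-invariant, so $df_1(x')=0$. Also $df_0(x')=0$, because $f_0$ depends only on $y$ and has no linear term. This contradicts the nondegeneracy of $f$. ∎

Put
$$U=\{y\ne0,\ z\ne0\}\subset\mathbb A^6,\qquad C=U\cap\{f_0=f_1=0\},\qquad\mathcal S=[C/T].$$
By Lemma 5.1, $df_0$ and $df_1$ are linearly independent everywhere on $U$. In particular $C$ is smooth of codimension two.

**Proposition 5.2.** $\mathcal A_X\simeq D^b(\mathcal S)$.

*Proof.* Let $G=T\times\mathbb G_m$ act on $V=\mathbb A^6\times\mathbb A^2$ as in (M2), and put $W=v_0f_0+v_1f_1$. In the rational basis $\chi_0,\chi_1$, the $T$-weights are
$$x_i:\ \Big(\frac{a_i}d-\frac{e_i}m,\ \frac{e_i}m\Big),\qquad v_0:\ (-1,0),\qquad v_1:\ (0,-1).$$
Their sum is zero, by (1) and $\sum e_i=m$. The $y$-weights lie on the positive horizontal axis, and the $z$-weights lie in the open upper half-plane.

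A point is $\theta$-semistable exactly when $\theta$ lies in the cone spanned by the weights of its nonzero coordinates. By Lemma 5.1(2), $W$ has no critical point in
$$\Omega=\{v_1\ne0,\ z\ne0\}.$$

Take $\theta_-$ general in the open negative quadrant. Then $V^{ss}(\theta_-)$ contains $V_-=\{v_0v_1\ne0\}$. Every semistable point has $v_1\ne0$, and if it has $v_0=0$, it must have $z\ne0$. Thus $V^{ss}(\theta_-)\setminus V_-\subset\Omega$.

Take $\theta_+$ in the direction $(1,\eta)$, with $\eta>0$ sufficiently small. Then $V^{ss}(\theta_+)$ contains $V_+=U\times\mathbb A^2$. Every semistable point has $z\ne0$. If it has $y=0$, it must have $v_1\ne0$, because $\theta_+$ is not in the cone spanned by the weights of $z$ and $v_0$. Thus $V^{ss}(\theta_+)\setminus V_+\subset\Omega$.

By (M3) and (M4),
$$\mathrm{MF}_G(V_-,W)\simeq\mathrm{MF}_G(V_+,W).$$
The right side is $D^b(\mathcal S)$ by (M2).

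On the left, $G$ acts transitively on the pairs $(v_0,v_1)\in\mathbb G_m^2$. The stabilizer of $(1,1)$ is isomorphic to the group (6). It acts on $\mathbb A^6$ with weights $a_i$, and $W$ restricts to $f$. So the left side is $\mathcal A_X$ by (M1). ∎

In row 2, $f_1$ is a cubic in the three $z$-variables alone, and $f_0$ is a quartic for the weights $(1,1,2)$. The torus $T$ scales the two groups of variables independently. Hence $\mathcal S$ is the product of two smooth curves of genus one. This proves Theorem C(3).

For rows 3–28, the next proposition and (M5) show that $D^b(\mathcal S)$ is the derived category of a projective K3 surface. This proves Theorem C(2).

**Proposition 5.3.** *In rows 3–28, $\mathcal S$ is connected, satisfies the hypotheses of (M5), and has $H^1(\mathcal O_{\mathcal S})=0$.*

*Proof.* The stack $Z=[U/T]$ is a weighted projective bundle over the weighted projective stack $\mathcal P$ with weights $(a_i/m)_{e_i=0}$. It is a smooth Deligne–Mumford stack of dimension four, with projective coarse space.

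Let $L_j$ be the line bundle on $Z$ of which $f_j$ is a section. The weights of the $x_i$ have sum $(1,1)$, so $\omega_Z=L_0^{-1}\otimes L_1^{-1}$. By adjunction, $\omega_{\mathcal S}$ is trivial.

The bundle $L_0^{-1}$ is the pullback of $\mathcal O_{\mathcal P}(-d/m)$. By (5), all its cohomology vanishes. By Serre duality, the same holds for $L_1^{-1}=\omega_Z\otimes L_0$. The Koszul resolution
$$0\to\omega_Z\to L_0^{-1}\oplus L_1^{-1}\to\mathcal O_Z\to\mathcal O_{\mathcal S}\to0$$
now gives $h^0(\mathcal O_{\mathcal S})=1$ and $h^1(\mathcal O_{\mathcal S})=0$. Thus $\mathcal S$ is connected. Since $T$ is connected and $C$ is smooth, $C$ is irreducible.

It remains to show that the generic stabilizer is trivial. Since $T$ acts faithfully, it suffices to show that no coordinate vanishes identically on $C$.

There are at least two $z$-variables, so $C$ surjects onto $\{y\neq0:f_0(y)=0\}$. If $y_j$ vanished on $C$, then $f_0$ would be a scalar times a power of $y_j$. This contradicts Lemma 5.1(1).

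Suppose $z_i$ vanishes on $C$. For each nonzero $y$ with $f_0(y)=0$, the polynomial $f_1(y,\cdot)$ is then a scalar times a power of $z_i$, with exponent at least two. Since $f_0$ is reduced, $f_1$ lies in the ideal $(f_0,z_i^2)$. So $df_1$ is proportional to $df_0$ along $C$, a contradiction. ∎

### 5.4. The exceptional sextics

Let $x,y_1,\dots,y_4,w$ have weights $1,2,2,2,2,3$. After completing the square in $w$, only even powers of $x$ occur. So
$$f=w^2+F(x^2,y_1,\dots,y_4)$$
for a cubic form $F(t,y)$. Following [LPZ], put
$$Y=\{tw^2+F(t,y)=0\}\subset\mathbb P^5.$$
The chart $x=1$ of $X$ equals the chart $t=1$ of $Y$. Hence $X$ and $Y$ are birational.

The critical equations of the two polynomials are
$$w=xF_t=F_y=0\qquad\text{and}\qquad tw=w^2+F_t=F_y=0.$$
Separate the cases $x=0$ and $x\ne0$ in the first system, and $t=0$ and $t\neq0$ in the second. Each system has only the zero solution exactly when the cubic surface $\{F(0,y)=0\}$ and the cubic threefold $\{F=0\}$ are both smooth. So $X$ is quasi-smooth if and only if $Y$ is smooth. The smooth cubics of this form are exactly those with an Eckardt point [LPZ].

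To compare the categories, consider $V=\mathbb A^7$ with coordinates $(x,w,t,y)$ and
$$W=tw^2+F(tx^2,y).$$
Let $T=\mathbb G_m$ act with weights $(1,1,-2,0,0,0,0)$. Let a second $\mathbb G_m$ act with weights $(0,1,1,1,1,1,1)$. Then $W$ is $T$-invariant and has weight 3 for the second factor. By (M4), the loci $\{t\ne0\}$ and $\{(x,w)\ne0\}$ have equivalent factorization categories.

On the first locus, set $t=1$. The stabilizer is $\{(\lambda,\lambda^2)\}$, which acts on $x,y,w$ with weights $1,2,3$. The potential becomes $f$, so the category is $\mathcal A_X$.

On the second locus, $\partial_tW=w^2\ne0$ wherever $x=0$. By (M3) we may restrict to $x\ne0$, and then set $x=1$. We obtain the equation of $Y$ with its standard grading, so the category is $\mathcal A_Y$.

This completes the proof of Theorem C. ∎

## 6. Proof of Theorem D

Outside row 1, both sides of the stated equivalence hold, by Theorems B and C. So let $X$ be an exceptional sextic, and let $Y$ be its cubic.

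Let $A(Y)=H^4(Y,\mathbb Z)\cap H^{2,2}(Y)$, and let $h$ be the hyperplane class. The cubic $Y$ is *admissible* if $A(Y)$ has a primitive rank-two sublattice containing $h^2$ whose discriminant is not divisible by 4, by 9, or by any odd prime congruent to 2 modulo 3. We use three results.

1. A smooth cubic fourfold containing a plane is rational if and only if it is admissible [Si, Theorem 1.1]. The "only if" direction uses [Gu].
2. A smooth cubic fourfold $Y$ is admissible if and only if $\mathcal A_Y\simeq D^b(S)$ for a projective K3 surface $S$; see [AT] and [BLMNPS, Corollary 29.7].
3. For the very general cubic with an Eckardt point, $A(Y)\cap(h^2)^\perp\cong E_6(2)$ [LPZ, Ma].

The hyperplane section $Y\cap\{t=0\}$ is a cone over a smooth cubic surface, so $Y$ contains planes. By (1), (2) and Theorem C(4), $X$ is rational if and only if $\mathcal A_X$ is the derived category of a K3 surface.

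No other surface can occur. Suppose $\mathcal A_Y\simeq D^b(S)$ for a smooth projective surface $S$. The Serre functor shows that $\omega_S$ is trivial. Since $\dim HH_2(\mathcal A_Y)=1$ and $HH_1(\mathcal A_Y)=0$, the surface $S$ is connected and is a K3 surface. This proves the equivalence in Theorem D.

The very general $Y$ is not admissible. This is known [La], and it follows at once from (3). If $\langle h^2,\gamma\rangle\subset A(Y)$ has discriminant $D$, then $3\gamma-(\gamma\cdot h^2)h^2$ is orthogonal to $h^2$ and has square $3D$. All squares in $E_6(2)$ are divisible by 4, so $4\mid D$. Every smooth cubic with an Eckardt point arises from an exceptional sextic, by §5.4. Hence the very general exceptional sextic is irrational.

Finally, take $f=w^2+x^6+\sum y_i^3$. Then $Y$ has equation $tw^2+t^3+\sum y_i^3=0$, so it is projectively equivalent to the Fermat cubic. It contains two disjoint planes and is therefore rational. ∎

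**Remark (higher dimensions).** Consider a quasi-smooth hypersurface of dimension $2t\ge6$, not a linear cone, with $\sum a_i=td$. Lemma 2.2 still applies. Forms (b) and (c) would give $n\ge7$ weights less than $1/2$ with sum $n/2-1>n/3$, contradicting (2). So $f=xy+g$, and the hypersurface is rational. By induction, its normalized weights are those of a family in Theorem A together with pairs $(q,1-q)$.
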